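\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Which quantum state needs the most measurement dependence?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barrett and Gisin showed that projective measurements on a singlet have a local model in which Bob's setting is free and Alice's setting shares at most one bit of mutual information with the hidden variable. We prove that $0.851$ bits suffice for every two-qubit state and all generalized measurements on both sides, and that $0.279$ bits suffice if Bob's measurements are projective. Both bounds follow from a theorem valid in every finite dimension: no state needs more of this one-sided dependence than the maximally entangled state, and every partially entangled state needs strictly less, by an explicit amount. The key step is that any variable able to reproduce all two-outcome measurements must reveal at least the Holevo information about how the system was prepared.
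\end{abstract}

\maketitle

A Bell test rules out local hidden variables only if these are uncorrelated with the measurement settings \cite{Bell,Brans}. It is therefore natural to ask how much correlation a local model would need. Barrett and Gisin \cite{BG} measured it by mutual information. They proved that one bit is enough for all projective measurements on a singlet, even when only Alice's setting is involved. For uniformly distributed settings they obtained $0.28$ bits from a model of the detection loophole \cite{GG}. Generalized measurements (POVMs), partial entanglement and higher dimensions were left open.

The singlet has been studied closely since. Hall reached about $0.066$ bits by correlating the hidden variable with both settings jointly \cite{Hall}, in a model that is in general retrocausal \cite{HB}. When Bob's setting is free, the best known figure is $\log_2(2/\sqrt e)\approx0.279$ bits, for any distribution of settings \cite{DLR,HB}. This one-sided cost has a second meaning. Montina and Wolf showed that it is the communication per copy needed to simulate many copies in parallel, which they call the nonlocal capacity \cite{MW}.

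Less is known about other states, and there are reasons to expect them to cost more. Partially entangled states tolerate less efficient detectors \cite{Eberhard} and need more nonlocal boxes \cite{BGS}, a phenomenon known as the anomaly of nonlocality \cite{MS}. For qutrits with a few settings, the anomaly has been observed numerically in the nonlocal capacity itself \cite{SSWM}. The published simulations of a general two-qubit state use a trit for projective measurements \cite{RQ} and two bits for POVMs \cite{RTQ}. In terms of mutual information, simulating Bob's conditional state costs $1.28$ bits for projective measurements \cite{Montina}. One bit or less is known to suffice when the entanglement is weak \cite{RQ}.

Here we show that the one-sided cost has no anomaly once all measurements are allowed. In every dimension the maximally entangled state is the most costly, and it is essentially the only state that costs so much. The bound of Ref.~\cite{BG} then extends, with a constant below one bit, to all two-qubit states and all POVMs. The figure of $0.279$ bits extends to all two-qubit states when Bob measures projectively. The main tool is Frenkel's integral formula for the quantum relative entropy \cite{Frenkel}.

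{\bf One-sided models.}
Alice and Bob share a state $\rho$. Bob's system has dimension $d\ge2$, and Alice's has any finite dimension. Alice's input $x=\{M_a\}$ is an arbitrary POVM with finitely many outcomes. Bob's input $y=\{N_b\}$ belongs to a fixed set $\mathcal M$ of such POVMs. We assume only that $\mathcal M$ is closed under unitary conjugation and contains all two-outcome projective measurements. For example, $\mathcal M$ may consist of all projective measurements, or of all POVMs.

A \emph{one-sided model} for $\rho$ is a decomposition
\begin{equation}\label{model}
\tr[\rho\,(M_a\otimes N_b)]=\int P(d\lambda|x)\,P(a|x,\lambda)\,P(b|y,\lambda),
\end{equation}
valid for all $x,y,a,b$. Throughout, spaces are standard Borel and conditional distributions are jointly measurable. Equation~(\ref{model}) describes a Bell-local correlated-settings model in the sense of Ref.~\cite{BG}. It has $I(x,y:\lambda)=I(x:\lambda)$, and if the two inputs are chosen independently then $y$ is independent of $(x,\lambda)$.

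The \emph{cost} of a model is the supremum of $I(x:\lambda)$ over all distributions of $x$. Let $C(\rho)$ be the infimum of the cost over all models for $\rho$. The function $C$ is convex, since a mixture of states can be modelled by including the label of the component in $\lambda$.

Logarithms are natural unless a value is quoted in bits. We write $D$ for relative entropy, classical or quantum, and $S$ for von Neumann entropy. We will use the following standard identity. If $z$ is random, $\lambda$ has law $\nu_z$ given $z$, and $\bar\nu=\mathbb E\,\nu_z$, then for any probability measure $q$,
\begin{equation}\label{chain}
\mathbb E\,D(\nu_z\|q)=\mathbb E\,D(\nu_z\|\bar\nu)+D(\bar\nu\|q).
\end{equation}
The first term on the right is $I(z:\lambda)$.

{\bf A connection to single systems.}
Fix response functions $P(b|y,\lambda)$ for Bob. A probability measure $\nu$ \emph{represents} a density matrix $\sigma$ if
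\begin{equation}
\int\nu(d\lambda)\,P(b|y,\lambda)=\tr(\sigma N_b)
\end{equation}
for all $y\in\mathcal M$ and all $b$. Mixtures of measures represent the corresponding mixtures of states. A \emph{single-system model} consists of response functions and, for each pure state $u$ (a rank-one projector), a measure $\mu_u$ that represents $u$. The \emph{information} of the model is $I(u:\lambda)$ for uniformly distributed $u$. Let $K$ be its infimum over all such models.

The number $K$ is finite. Castellano, Sekatski and Brunner \cite{CSB} simulate all pure states and POVMs exactly, using shared randomness and a one-way message of expected length $O(d\log d)$. Taking $\lambda$ to be the shared randomness together with the message gives $K=O(d\log d)$.

Call a model \emph{covariant} if the unitary group acts measurably on the values of $\lambda$, in such a way that $U$ carries $\mu_u$ to $\mu_{UuU^\dagger}$ and $P(b|UyU^\dagger,U\lambda)=P(b|y,\lambda)$. The uniform average
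\begin{equation}
q=\int\mu_u\,du
\end{equation}
is then invariant and represents $\openone/d$. Moreover, $D(\mu_u\|q)$ is the same for every $u$, and equals the information of the model. A standard averaging argument shows that covariance is free.

\begin{lemma}\label{twirl}
Let $w$ be a random label, and suppose that a measure $\mu_w$ represents a pure state $v_w$ for each $w$. Suppose that $v_w$ is uniformly distributed, and draw $\lambda$ from $\mu_w$. Then there is a covariant single-system model with information at most $I(w:\lambda)$.
\end{lemma}
{\bf Proof.}
Given $u$, draw $w$. Then draw a unitary $W$ uniformly from those with $Wv_wW^\dagger=u$, and independently draw $\lambda$ from $\mu_w$. The new hidden variable is $(W,\lambda)$, and Bob answers with $P(b|W^\dagger yW,\lambda)$. The probability of $b$ is $\tr(v_wW^\dagger N_bW)=\tr(uN_b)$, as required. The model is covariant under $(W,\lambda)\mapsto(UW,\lambda)$.

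If $u$ is uniformly random, then $W$ is Haar distributed and independent of $(w,\lambda)$. The new average $q$ is thus the product of Haar measure and $\mathbb E\,\mu_w$. If $u$ is fixed, the marginals of $W$ and $\lambda$ are still these two measures, because $v_w$ is uniform. The information of the model is therefore $I(W:\lambda)$ at fixed $u$. This is at most $I(w:\lambda)$, since $W$ and $\lambda$ are independent given $w$. $\square$

For a density matrix $\sigma$ with eigenvalues $s_1\ge\dots\ge s_d$, define
\begin{equation}\label{gap}
\Delta(\sigma)=\frac1{320}\sum_{j=1}^{d-1}\frac{(s_j-s_{j+1})^2}{s_j},
\end{equation}
where terms with $s_j=0$ are omitted. This is positive unless $\sigma=\openone/d$. Let $\Phi$ be the maximally entangled state of two $d$-level systems. Our main result is the following.

\begin{theorem}\label{main}
The maximally entangled state has cost $C(\Phi)=K-\ln d$. Every state $\rho$, with reduced state $\sigma$ on Bob's side, satisfies
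\begin{equation}\label{mainineq}
C(\rho)\le C(\Phi)-\Delta(\sigma).
\end{equation}
Moreover, $C(\rho)=C(\Phi)$ if and only if, up to an isometry on Alice's side, $\rho=\Phi\otimes\tau$ for some state $\tau$ held by Alice.
\end{theorem}

When Alice and Bob measure in orthonormal bases, the first statement is essentially due to Montina and Wolf \cite{MW}. It holds because Bob's conditional states are then orthogonal and equally likely, so that $\ln d$ of the information in $\lambda$ concerns Alice's outcome and not her setting. For other states and measurements the outcome can be biased and the conditional states overlap. We must show that the full saving of $\ln d$ survives.

{\bf What the hidden variable must reveal.}
For a Hermitian matrix $A$, let $\|A\|_+$ be the sum of its positive eigenvalues. For a signed measure $m$, let $\|m\|_+$ be the supremum of $\int\xi\,dm$ over functions $0\le\xi\le1$. Frenkel's formula \cite{Frenkel} states that, for density matrices $\sigma$ and $\sigma'$,
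\begin{equation}\label{frenkel}
D(\sigma\|\sigma')=\int_0^\infty\Big[\|\sigma-\gamma\sigma'\|_+-(1-\gamma)_+\Big]\frac{d\gamma}{\gamma},
\end{equation}
where $(t)_+=\max(t,0)$. This form is Corollary 2.3 of Ref.~\cite{HT}, after the substitution $\gamma\to1/\gamma$ in the second integral there. The same formula holds for probability measures. To see this, integrate the elementary identity
\begin{align*}
p\ln\frac p{p'}-p+p'={}&\int_0^1(\gamma p'-p)_+\frac{d\gamma}\gamma\\
&+\int_1^\infty(p-\gamma p')_+\frac{d\gamma}\gamma,
\end{align*}
with $p$ and $p'$ the two densities.

Frenkel used his formula to prove that positive maps cannot increase relative entropy. The same reasoning applies to hidden variables, although here there need be no map from measures to states.

\begin{lemma}\label{dominate}
Suppose that $\nu$ and $\nu'$ represent $\sigma$ and $\sigma'$, and that $D(\sigma\|\sigma')$ is finite. Then
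\[
e(\gamma)=\|\nu-\gamma\nu'\|_+-\|\sigma-\gamma\sigma'\|_+
\]
is nonnegative for all $\gamma>0$, and
\begin{equation}\label{excess}
D(\nu\|\nu')=D(\sigma\|\sigma')+\int_0^\infty e(\gamma)\,\frac{d\gamma}\gamma .
\end{equation}
In particular, $D(\nu\|\nu')\ge D(\sigma\|\sigma')$.
\end{lemma}
{\bf Proof.}
Let $\Pi$ project onto the positive eigenspaces of $\sigma-\gamma\sigma'$. Let $\xi(\lambda)$ be the probability of the outcome $\Pi$ when Bob measures $\{\Pi,\openone-\Pi\}$. (If $\Pi$ is $0$ or $\openone$, take $\xi$ to be $0$ or $1$.) Then
\[
\int\xi\,d(\nu-\gamma\nu')=\tr[\Pi(\sigma-\gamma\sigma')]=\|\sigma-\gamma\sigma'\|_+,
\]
so $e(\gamma)\ge0$. Subtracting the quantum version of Eq.~(\ref{frenkel}) from the classical one gives Eq.~(\ref{excess}). $\square$

Averaged over an ensemble of states, the lemma says that $\lambda$ carries at least the Holevo information about which state was prepared. Any single measurement by Bob yields at most that amount, and usually less. The stronger bound arises because one variable $\lambda$ must answer a different measurement for each $\gamma$.

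The strict inequality in Theorem~\ref{main} comes from the next lemma. Its proof uses the idea behind the chained Bell inequalities \cite{Chained}: under a small rotation of the measurement, Bob's response changes to first order, while the quantum probability below changes only to second order.

\begin{lemma}\label{strict}
In a covariant model, if $\nu$ represents $\sigma$, then
\begin{equation}
D(\nu\|q)\ge\ln d-S(\sigma)+\Delta(\sigma).
\end{equation}
\end{lemma}
{\bf Proof.}
Apply Lemma~\ref{dominate} with $\nu'=q$ and $\sigma'=\openone/d$, for which $D(\sigma\|\sigma')=\ln d-S(\sigma)$. The intervals $J_j=(ds_{j+1},ds_j)$ are disjoint and $e\ge0$. It therefore suffices to show that, whenever $g=s_j-s_{j+1}$ is positive,
\begin{equation}\label{goal}
\int_{J_j}e(\gamma)\,\frac{d\gamma}\gamma\ge\frac{g^2}{320\,s_j}.
\end{equation}

Let $\ket1,\dots,\ket d$ be eigenvectors of $\sigma$ for $s_1,\dots,s_d$. Let $\Pi_\theta$ project onto the span of $\ket1,\dots,\ket{j-1}$ and $\cos\theta\ket j+\sin\theta\ket{j+1}$. Write $\xi_\theta(\lambda)$ for Bob's probability of the outcome $\Pi_\theta$, and put
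\[
\delta(\theta)=\int|\xi_\theta-\xi_0|\,dq .
\]
Since $q$ is the average of the $\mu_u$,
\[
\delta(\pi/2)\ge\int\big|\tr[u(\Pi_0-\Pi_{\pi/2})]\big|\,du=\frac1d .
\]
For the last equality, note that the sum of two diagonal entries of a uniformly random $u$ has mean $2/d$, and that the fraction of this sum in the first entry is independent of it and uniform on $[0,1]$. Covariance gives $\int|\xi_{\phi+\theta}-\xi_\phi|\,dq=\delta(\theta)$ for all $\phi$. Fix $\theta=\pi/40$. The triangle inequality over twenty steps then yields
\begin{equation}\label{delta}
\delta:=\delta(\theta)\ge\frac1{20d}.
\end{equation}

Now let $\xi^-=\min(\xi_0,\xi_\theta)$ and $\xi^+=\max(\xi_0,\xi_\theta)$. These satisfy
\begin{align*}
\int\xi^\pm\,dq&=\frac jd\pm\frac\delta2,\\
\int(\xi^-+\xi^+)\,d\nu&=2\,\tr(\sigma\Pi_0)-g\sin^2\theta .
\end{align*}
For $\gamma\in J_j$ we have $\|\sigma-\gamma\openone/d\|_+=\tr(\sigma\Pi_0)-\gamma j/d$. Let $c$ be the midpoint of $J_j$, and let $0<t<dg/2$. Bound $\|\nu-(c+t)q\|_+$ from below using $\xi^-$, and $\|\nu-(c-t)q\|_+$ using $\xi^+$. Adding the two bounds gives
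\[
e(c+t)+e(c-t)\ge t\delta-g\sin^2\theta .
\]
Integrate over $t$, and use Eq.~(\ref{delta}) and $\sin^2\theta\le\pi^2/1600\le1/160$:
\[
\int_{J_j}e(\gamma)\,d\gamma\ge\frac{d^2g^2\delta}8-\frac{dg^2\sin^2\theta}2\ge\frac{dg^2}{320}.
\]
Since $\gamma\le ds_j$ on $J_j$, Eq.~(\ref{goal}) follows. $\square$

{\bf The most costly state.}
We can now put the three lemmas together.

{\bf Proof of Theorem~\ref{main}.}
Take any covariant single-system model with finite information $k$. We build from it a one-sided model for $\rho$. Alice's outcome $a$ leaves Bob with the unnormalized state $\sigma_{a|x}=\tr_A[\rho(M_a\otimes\openone)]$. Using a fixed orthonormal basis, split it into pure states,
\[
p_{ai|x}\,u_{aix}=\sigma_{a|x}^{1/2}\proj i\,\sigma_{a|x}^{1/2},
\]
and discard terms of weight zero. For every $x$ we have $\sum_{a,i}p_{ai|x}u_{aix}=\sigma$. Let $\lambda$ have the law
\begin{equation}\label{nux}
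\nu_x=\sum_{a,i}p_{ai|x}\,\mu_{u_{aix}}.
\end{equation}
Alice outputs $a$ with probability $\sum_ip_{ai|x}\,d\mu_{u_{aix}}/d\nu_x$, and Bob uses the single-system response. The probability of $(a,b)$ is $\tr(\sigma_{a|x}N_b)$, so Eq.~(\ref{model}) holds. (For qubits with projective measurements, this is the construction used in Ref.~\cite{RQ}.)

The measure $\nu_x$ represents $\sigma$, and each $u_{aix}$ lies in the support of $\sigma$. Equation~(\ref{chain}) and Lemma~\ref{dominate} give
\begin{align*}
k-D(\nu_x\|q)&=\sum_{a,i}p_{ai|x}\,D(\mu_{u_{aix}}\|\nu_x)\\
&\ge-\sum_{a,i}p_{ai|x}\,\tr(u_{aix}\ln\sigma)=S(\sigma).
\end{align*}
Let $x$ have any distribution, and put $\bar\nu=\mathbb E\,\nu_x$. Using Eq.~(\ref{chain}) again,
\begin{equation}\label{master}
I(x:\lambda)\le k-S(\sigma)-D(\bar\nu\|q).
\end{equation}
The measure $\bar\nu$ also represents $\sigma$. By Lemma~\ref{strict}, the entropy of $\sigma$ cancels:
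\begin{equation}\label{upper}
I(x:\lambda)\le k-\ln d-\Delta(\sigma).
\end{equation}
By Lemma~\ref{twirl} with $w=u$, we may take $k$ arbitrarily close to $K$. Hence $C(\rho)\le K-\ln d-\Delta(\sigma)$ for every $\rho$.

Conversely, take any one-sided model for $\Phi$, and let Alice measure in a Haar-random orthonormal basis $x$. Each outcome $a$ has probability $1/d$ and leaves Bob in a uniformly distributed pure state. The measure $d\cdot P(a|x,\lambda)P(d\lambda|x)$ represents that state. Lemma~\ref{twirl} with $w=(x,a)$ gives
\[
K\le I(x:\lambda)+I(a:\lambda|x)\le I(x:\lambda)+\ln d .
\]
Thus $C(\Phi)\ge K-\ln d$. This proves the first statement and Eq.~(\ref{mainineq}).

It remains to treat equality. Suppose that the support of $\rho$ contains a pure state $\psi$ whose reduced state on Bob's side is not $\openone/d$. Then $\rho=p\psi+(1-p)\rho'$ for some $p>0$ and some state $\rho'$. Convexity and Eq.~(\ref{mainineq}) give $C(\rho)<C(\Phi)$.

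Otherwise, write an orthonormal eigenbasis of the support as $(V_i\otimes\openone)\ket\Phi$, for linear maps $V_i$ into Alice's space. Every unit vector in the support has reduced state $\openone/d$, so $\sum_ic_iV_i$ is an isometry whenever $\sum_i|c_i|^2=1$. By polarization, $V_i^\dagger V_j=\delta_{ij}\openone$. Therefore $\sum_iV_i\otimes\langle i|$ is an isometry, and it maps $\Phi\otimes\tau$ to $\rho$, where $\tau$ is diagonal with the eigenvalues of $\rho$. With such a state Alice can perform any measurement on $\Phi$, so $C(\rho)\ge C(\Phi)$. This completes the proof. $\square$

Intuitively, the saving of $\ln d$ has two parts. An amount $S(\sigma)$ of the information in $\lambda$ concerns the state that results from Alice's measurement, and not the measurement she chose. A further $\ln d-S(\sigma)$ only reflects Bob's reduced state, which is known in advance. Notice also that the lower bound on $C(\Phi)$ used only measurements in a basis. Allowing Alice arbitrary POVMs therefore does not raise the cost of $\Phi$.

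{\bf Qubits.}
Any single-system model now gives a bound for all bipartite states at once. We apply this to two known models of a qubit. Write $\mathrm{Si}(\pi)=\int_0^\pi t^{-1}\sin t\,dt$.

\begin{theorem}\label{qubits}
Let $\rho$ be a mixture of pure states of Schmidt rank at most two, for example any state in which one party holds a qubit. Let Alice perform arbitrary POVMs.

(i) If Bob's measurements have two outcomes, there is a one-sided model of cost at most $\ln2-\frac12$, which is less than $0.279$ bits.

(ii) If Bob performs arbitrary POVMs, there is a one-sided model of cost at most $\mathrm{Si}(\pi)/\pi$, which is less than $0.851$ bits.
\end{theorem}
{\bf Proof.}
By mixing models, we may assume that $\rho$ is pure. Bob's POVMs can be compressed to a two-dimensional subspace containing the support of his reduced state, so we may assume that he holds a qubit. Let $\vec u$ be the Bloch vector of $u$, and let $d\lambda$ be the normalized uniform measure on the sphere.

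(i) A two-outcome POVM on a qubit is a mixture of a projective measurement and constant outputs, so it is enough to treat projective measurements. In the Kochen--Specker model \cite{KS},
\begin{equation}\label{KS}
\mu_u(d\lambda)=4\,(\vec u\cdot\vec\lambda)_+\,d\lambda,
\end{equation}
and Bob outputs the sign of $\vec y\cdot\vec\lambda$, with ties broken by a fair coin. The model is covariant with uniform $q$. Its information, first computed in Ref.~\cite{Montina}, is
\[
k=\int_0^12t\ln(4t)\,dt=\ln4-\tfrac12 .
\]
Equation~(\ref{upper}) gives the claim.

(ii) Renner, Tavakoli and Quintino \cite{RTQ} show that Bob can reproduce every qubit POVM from two vectors $\vec\lambda_1,\vec\lambda_2$ drawn independently and uniformly from the hemisphere centred on $\vec u$. Let $\pi(1-t)$ be the angle between them. Relative to $d\lambda_1d\lambda_2$, the density of $\mu_u$ is $4$ on its support, and the density of $q$ is $2t$. Under $q$, the variable $t\in[0,1]$ has density $\pi t\sin\pi t$. The information of the model is thus
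\[
\int_0^1\pi t\sin(\pi t)\,\ln\frac2t\;dt=\ln2+\frac{\mathrm{Si}(\pi)}\pi,
\]
after two integrations by parts. Lemma~\ref{twirl} and Eq.~(\ref{upper}) give the claim. $\square$

The constant in (ii) is the $0.85$ bits that Barrett and Gisin found for the Toner--Bacon model \cite{TB} of the singlet with projective measurements and uniform settings. It now covers all states, all POVMs and all distributions of settings.

Both bounds are also rates of communication. For finitely many settings, Theorem~2 of Ref.~\cite{MW} says the following. With shared randomness, the least asymptotic rate of one-way communication is the least capacity of a channel that takes $x$ to a list of outputs $(b_y)$, one for each of Bob's settings, and that can be coupled to $a$ so as to reproduce the correlations. Drawing each $b_y$ from $P(b|y,\lambda)$ gives such a channel, and its capacity is at most the cost of the model. Hence any finite Bell experiment on two qubits can be simulated with less than $0.851$ bits per copy, or $0.279$ bits if Bob measures projectively.

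{\bf Weak entanglement.}
The gap (\ref{gap}) is far from optimal when the entanglement is weak. In that regime Eq.~(\ref{master}) gives a nearly tight answer. Let $\psi_\epsilon$ be the state $\sqrt{1-\epsilon}\,\ket{00}+\sqrt\epsilon\,\ket{11}$, and let $\mathcal M$ be the projective measurements. The simulation of Ref.~\cite{RQ} communicates of order $\epsilon\ln(1/\epsilon)$ bits on average, and so bounds $C(\psi_\epsilon)$ by a quantity of that order. We can replace the logarithm by a double logarithm.

\begin{theorem}
As $\epsilon\to0$,
\begin{equation}
\frac{\epsilon}{e}-o(\epsilon)\le C(\psi_\epsilon)\le\epsilon\ln\ln\frac1\epsilon+O(\epsilon).
\end{equation}
\end{theorem}
{\bf Proof.}
For the upper bound, use the model (\ref{KS}) and put $r=1-2\epsilon$. Since $\bar\nu$ is a mixture of measures $\mu_u$ with mean Bloch vector $(0,0,r)$, the odd part of its density is $2r\lambda_z$. Apply the variational bound $D(\bar\nu\|q)\ge\int F\,d\bar\nu-\ln\int e^F dq$ to the odd function $F=\mathrm{arsinh}(\lambda_z\sinh\kappa)$, where $\kappa>0$. Both integrals are elementary, and give
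\begin{align*}
D(\bar\nu\|q)\ge{}&r\left[\kappa-\frac{\coth\kappa}2+\frac{\kappa}{2\sinh^2\kappa}\right]\\
&-\ln\left[\frac{\cosh\kappa}2+\frac\kappa{2\sinh\kappa}\right].
\end{align*}
For large $\kappa$ the right side is $\ln4-\frac12-2\epsilon\kappa+\epsilon+O(\kappa e^{-2\kappa})$. Let $L=\ln(1/\epsilon)$ and choose $2\kappa=L+\ln L$, so that the error term is $O(\epsilon)$. Since $k=\ln4-\frac12$ and $S(\sigma)=\epsilon L+O(\epsilon)$, Eq.~(\ref{master}) gives $I(x:\lambda)\le\epsilon\ln L+O(\epsilon)$.

The lower bound is a version of Hardy's argument \cite{Hardy}. Let $t=[\epsilon/(1-\epsilon)]^{1/4}$, and let $\ket\alpha\propto t\ket0+\ket1$ and $\ket\beta\propto-t\ket0+\ket1$. Alice measures either in the basis $x_0=\{\ket0,\ket1\}$ or in the basis $x_1=\{\ket\alpha,\ket{\alpha^\perp}\}$. In any one-sided model, let $\xi_1(\lambda)$ and $\xi_\beta(\lambda)$ be Bob's probabilities for the projectors onto $\ket1$ and $\ket\beta$. Generate from $\lambda$ a bit $z$ that equals $1$ with probability $\xi_1\xi_\beta$.

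Under $x_0$, Alice obtains $\ket1$ with probability $\epsilon$, and then $\xi_1=1$ almost surely. Therefore
\[
\frac\epsilon{1+t^2}\le P(z=1|x_0)\le\epsilon .
\]
Under $x_1$, the pair of outcomes $(\alpha,\beta)$ never occurs, so $P(z=1|x_1)$ is at most the probability of $(\alpha^\perp,1)$. This is $\epsilon t^2/(1+t^2)=O(\epsilon^{3/2})$. If $x_0$ is chosen with probability $p$, expanding the binary entropies gives
\[
I(x:\lambda)\ge I(x:z)=\epsilon p\ln(1/p)+o(\epsilon).
\]
Take $p=1/e$. $\square$

{\bf Conclusion.}
When Bob's setting is free and all measurements are allowed, the maximally entangled state needs more measurement dependence than any partially entangled state of the same dimension. For two qubits, no choice of state or POVMs can exclude a local model in which $0.851$ bits about Alice's setting are shared with the hidden variable. In any dimension, the largest cost over all states is determined by a question about a single system, namely the value of $K$.

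Several questions lie outside these results. We have not lowered the figure of $0.279$ bits for the singlet itself, and we have no reason to think that the constant for POVMs is optimal. Our bounds concern mutual information and asymptotic rates, so they do not decide whether one bit of communication per run simulates every two-qubit state \cite{RQ}. It would also be interesting to know whether the maximally entangled state remains the most costly when both settings may be correlated with the hidden variable.

\end{document}
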